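\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\title{Existence and modulation speeds of stable periodic traveling waves of systems of viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear stability theory of periodic traveling waves of $u_t+f(u)_x=Bu_{xx}$, $u\in\RR^n$, assumes diffusive spectral stability. To our knowledge, no wave with this property was known for $B=I$ or for $n=2$. In this paper, we prove that stable periodic waves exist for every $n\ge2$ and every constant parabolic viscosity matrix $B$, and that the flux can be taken strictly hyperbolic everywhere. We also determine the possible characteristic speeds of the Whitham system of a stable wave. If $P$ is its characteristic polynomial, then the wave speed $c$ must lie strictly between the smallest and largest zeros of $P'$. When $P(c)\neq0$, this is the only restriction.
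\end{abstract}

\section{Introduction}

In this paper, we construct stable periodic traveling waves of systems of viscous conservation laws, and we find the speeds at which modulations of such waves can travel. The systems are
\begin{equation}\label{cs}
u_t+f(u)_x=Bu_{xx},
\end{equation}
where $u\in\RR^n$, the flux $f:\RR^n\to\RR^n$ is smooth, and $B$ is a constant real matrix whose eigenvalues have positive real part.

For $B=I$ there is a detailed theory of stable periodic waves. Johnson and Zumbrun \cite{JZ} proved nonlinear $L^p$ stability, Jung \cite{J} obtained pointwise bounds on the Green function and on modulated perturbations, and Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} described the large-time behavior. All of these results assume diffusive spectral stability. Whether any system \eqref{cs} has a stable periodic wave is a question that goes back to Oh and Zumbrun \cite{OZ}; see also \cite{PSZ}. Barker, Jung and Zumbrun \cite{BJZ} gave numerical examples with $n=3$ and nonscalar $B$. We know of no earlier example, rigorous or numerical, with $B=I$ or with $n=2$. Here we settle the question for all $n$ and all $B$.

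\subsection{Assumptions}

Let $\bar u(x-ct)$ be a nonconstant traveling wave of minimal period $X$. Replacing $f(u)$ by $f(u)-cu$ brings the wave to rest, and in all proofs we take $c=0$. The profile then solves $B\bar u'=f(\bar u)-q$ for a constant $q$, and the linearized operator is
\begin{equation}\label{L}
Lv=(Bv'-Av)',\qquad A(x)=df(\bar u(x)).
\end{equation}
For $|\xi|\le\pi/X$, let $L_\xi$ be $L$ acting on functions with $v(x+X)=e^{i\xi X}v(x)$. The $L^2(\RR)$ spectrum of $L$ is the union of the discrete spectra of the $L_\xi$. We call the wave \emph{stable} if it satisfies the following hypotheses, labeled as in \cite{J}.

\medskip
\noindent(D1) $\sigma(L)\subset\{\re\lambda<0\}\cup\{0\}$.

\noindent(D2) There is $\theta>0$ with $\re\sigma(L_\xi)\le-\theta\xi^2$ for $|\xi|\le\pi/X$.

\noindent(D3) Zero is an eigenvalue of $L_0$ of algebraic multiplicity $n+1$.

\noindent(H2) The eigenvalues of $L_\xi$ near zero are analytic functions
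\[
\lambda_j(\xi)=-i(a_j-c)\xi-b_j\xi^2+O(\xi^3),\qquad a_1<\dots<a_{n+1},\quad b_j>0 .
\]

The numbers $a_j$ are the \emph{Whitham speeds}. By \cite{Se}, they are the characteristic speeds of the averaged system
\[
\mathcal M_t+\mathcal F_x=0,\qquad k_t+(kc)_x=0,
\]
where $\mathcal M$, $\mathcal F$ and $k$ are the mean, the mean flux and the wave number of nearby waves. A stable wave is \emph{phase-coupled} if $\dim\ker L_0\le n$, so that zero is not semisimple. This is the generic case studied in \cite{JZ,J}. The transversality hypothesis (H1) of \cite{J} will hold automatically for our waves (Remark \ref{simple}).

By Lyapunov's lemma, there are $\kappa>0$ and an inner product on $\RR^n$ with
\begin{equation}\label{lyap}
\re\langle Bz,z\rangle\ge2\kappa|z|^2,\qquad z\in\CC^n .
\end{equation}
We use this inner product in energy estimates for $L$, and the standard one elsewhere.

\subsection{First-order systems}

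With the flux variable $F=Av-Bv'$, the equation $Lv=\lambda v$ becomes
\begin{equation}\label{first}
v'=B^{-1}(Av-F),\qquad F'=-\lambda v .
\end{equation}
Let $M(\lambda)$ be the solution operator of \eqref{first} over one period, and define the Evans function
\[
D(\lambda,\vt)=\det\big(M(\lambda)-e^{i\vt}\big).
\]
By Gardner \cite{G}, the zeros of $D(\cdot,X\xi)$ are the eigenvalues of $L_\xi$, and their orders are the algebraic multiplicities. Also $\ker L_0\cong\ker(M(0)-I)$.

\begin{lemma}\label{basic}
Let $A$ be any smooth real $X$-periodic matrix function.

(i) $\det M(\lambda)$ is independent of $\lambda$, and $|M(\lambda)|\le Ce^{C|\lambda|^{1/2}}$.

(ii) The eigenvalues of $L_\xi$ with $\re\lambda\ge-1$ are bounded by a constant that depends only on $B$ and $\|A\|_{L^\infty}$.

(iii) If $B\bar u''=A\bar u'$ for some nonconstant $X$-periodic $\bar u$, then $D$ vanishes to order at least $n+1$ at $(0,0)$.
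\end{lemma}

\begin{proof}
Part (i) follows from Liouville's formula and from Gronwall's inequality in the variables $(v,(1+|\lambda|)^{-1/2}F)$.

For (ii), an eigenfunction satisfies $\lambda\|v\|^2=-\int_0^X\langle Bv'-Av,v'\rangle$. Taking real parts gives $\|v'\|\le C\|v\|$, and then $|\lambda|\le C$.

For (iii), the substitution $F=-\lambda w$ turns \eqref{first} into $w'=v$, $Bv'=Av+\lambda w$. The monodromy $\tilde M(\lambda)$ of this system has the same characteristic polynomial as $M(\lambda)$, first for $\lambda\ne0$ and then by continuity. At $\lambda=0$ there are $n+1$ independent periodic solutions, namely $(\text{const},0)$ and $(\bar u,\bar u')$. In an adapted basis, $n+1$ columns of $\tilde M(\lambda)-e^{i\vt}$ are therefore $O(|\lambda|+|\vt|)$.
\end{proof}

\subsection{Spectral preparation}

We shall pass to a limit three times, each time at the level of Evans functions. Let $\mathcal E$ be the class of entire functions $D(\lambda,\vt)$ that vanish to order at least $n+1$ at the origin and satisfy $\overline{D(\lambda,\vt)}=D(\bar\lambda,-\bar\vt)$.

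\begin{definition}\label{def}
A function $D\in\mathcal E$ is \emph{stable with speeds} $a_1<\dots<a_{n+1}$ if

(a) $D(\lambda,\vt)\ne0$ for $\re\lambda\ge0$, $\vt\in[-\pi,\pi]$, $(\lambda,\vt)\ne(0,0)$;

(b) $D(\cdot,0)$ has a zero of order exactly $n+1$ at $0$, and the nearby zeros of $D(\cdot,\vt)$ are analytic functions $-ia_j\vt-b_j\vt^2+O(\vt^3)$ with $b_j>0$.
\end{definition}

By Lemma \ref{basic} and compactness, a standing wave is stable if and only if its Evans function is stable. Its Whitham speeds are $X$ times the speeds of $D$.

\begin{lemma}\label{persist}
Let $D_m\in\mathcal E$ converge locally uniformly to a stable $D\in\mathcal E$. Suppose that the zeros of the $D_m$ with $\re\lambda\ge0$ and $\vt$ real satisfy a uniform bound $|\lambda|\le R$. Then $D_m$ is stable for large $m$, and its speeds converge to those of $D$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, there are $r,\vt_0>0$ such that $D_m(\cdot,\vt)$ has exactly $n+1$ zeros in $|\lambda|<r$ for $|\vt|\le\vt_0$ and large $m$. The functions
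\[
\widehat D_m(\nu,\vt)=\vt^{-n-1}D_m(-i\nu\vt,\vt)
\]
are entire. By the maximum principle they converge locally uniformly to the corresponding function $\widehat D$. By (b) and Weierstrass preparation, $\widehat D(\cdot,0)$ has the simple zeros $a_j$.

After reducing $\vt_0$, the function $\widehat D_m(\cdot,\vt)$ thus has exactly one zero $\nu_{j,m}(\vt)$ near $a_j$. This zero is analytic and converges uniformly on the complex disc $|\vt|\le\vt_0$. The $n+1$ small zeros of $D_m$ are
\[
-i\vt\nu_{j,m}(\vt)=-ia_{j,m}\vt-b_{j,m}\vt^2+O(\vt^3).
\]
The coefficients are real by the symmetry of $D_m$. By Cauchy's estimates they converge to $a_j,b_j$, and the remainder is uniform in $m$. This gives (b), and also (a) in a fixed neighborhood of the origin. Outside this neighborhood, (a) has to be checked only on a compact set where $D\neq0$.
\end{proof}

\subsection{Main results}

We state two theorems. The first characterizes the Whitham speeds of stable waves, and in particular gives existence. The second shows that stable waves do not require any loss of hyperbolicity.

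\begin{theorem}\label{main1}
Let $n\ge2$, and let $B$ be any real matrix with spectrum in $\{\re\lambda>0\}$. Given $a_1<\dots<a_{n+1}$, set $P(s)=\prod_j(s-a_j)$ and let $\mu_1<\dots<\mu_n$ be the zeros of $P'$.

(i) If \eqref{cs} has a stable periodic wave with speed $c$ and Whitham speeds $a_j$, then
\begin{equation}\label{sub}
\mu_1<c<\mu_n .
\end{equation}

(ii) Conversely, if \eqref{sub} holds and $P(c)\ne0$, there is a smooth flux $f$ for which \eqref{cs} has a stable, phase-coupled periodic wave with speed $c$ and Whitham speeds exactly $a_1,\dots,a_{n+1}$.
\end{theorem}

The function $P'/P$ decreases on each interval $(a_j,a_{j+1})$ and vanishes there at $\mu_j$. So \eqref{sub} says that $a_1<c<a_{n+1}$ and, in addition,
\begin{equation}\label{sub2}
\sum_j\frac1{a_j-c}>0\quad\text{if }c<a_2,\qquad\quad \sum_j\frac1{a_j-c}<0\quad\text{if }c>a_n .
\end{equation}
For $n=2$ and $c=0$ it reads $a_1a_2+a_2a_3+a_3a_1<0$. For example, the speeds $(-2,1,3)$ belong to a stable standing wave, whereas the speeds $(-1,2,3)$ never do.

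\begin{theorem}\label{main2}
For every $n\ge2$ and every $B$ as above, there is a smooth flux $f$ with bounded derivative such that $df(u)$ has $n$ distinct real eigenvalues at every $u\in\RR^n$, and \eqref{cs} has a stable, phase-coupled periodic wave. For $n=2$, the speeds $(c,a_1,a_2,a_3)$ of such waves are dense in the set \eqref{sub}.
\end{theorem}

The restriction $n\ge2$ is sharp, since a scalar profile equation has no periodic orbits.

For $B=I$, the stability theorem of \cite[Section 1.3]{JNRZ} states the following. If $\bar u$ is a stable standing wave and $E_0=\|\tilde u(\cdot,0)-\bar u\|_{L^1\cap H^3}$ is small, then the solution $\tilde u$ is global, and there is a phase $\psi$ with
\begin{equation}\label{nl}
\|\tilde u(\cdot-\psi(\cdot,t),t)-\bar u\|_{L^p}+\|\nabla_{x,t}\psi(\cdot,t)\|_{L^p}\le CE_0(1+t)^{-\frac12(1-\frac1p)}
\end{equation}
for $2\le p\le\infty$. Combining this with Theorem \ref{main2} gives an unconditional result.

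\begin{corollary}
For every $n\ge2$ there is a strictly hyperbolic system $u_t+f(u)_x=u_{xx}$ with a nonconstant periodic wave that is nonlinearly stable in the sense of \eqref{nl}. All constant states of this system are spectrally stable.
\end{corollary}

\subsection{Discussion and open problems}

Earlier rigorous results on particular systems \eqref{cs} point toward instability. Oh and Zumbrun \cite{OZ} proved instability of periodic waves in van der Waals and other planar models; see also \cite{PSZ}. The numerical examples of \cite{BJZ} come from Turing bifurcation. Rigorous small-amplitude theories for Turing bifurcation with conservation laws are due to Sukhtayev \cite{Su} and to Wheeler and Zumbrun \cite{WZ1,WZ2}. However, it is shown in \cite{BJZ} that such a bifurcation from a strictly hyperbolic state is impossible when $n=2$ or $B=I$. Stable waves were also known for related equations not of the form \eqref{cs}, for instance through Barker's computer-assisted proof for thin film flow \cite{Ba}.

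The known necessary conditions for stability are the parity index of \cite{OZ} and the hyperbolicity and parabolicity of the Whitham system \cite{Se,JNRZ}. The inequality $a_1<c<a_{n+1}$ resembles Whitham's subcharacteristic condition \cite{W}. It comes from counting Floquet multipliers against group velocities, a device used by Sandstede and Scheel \cite{SS} for reaction-diffusion waves. The sharper condition \eqref{sub2} appears to be new. We derive it from a sum rule for the whole spectrum (Section \ref{s:nec}).

To construct waves, we choose the linearized operator first and the flux last. In Section \ref{s:lat} we build stable conservative lattice systems whose transfer matrices are products of elementary $J$-contractive factors, in the spirit of Potapov \cite{P}. In Section \ref{s:pde} we realize each lattice as the slow part of an operator \eqref{L}. This uses the reduction of diffusion in deep potential wells to a jump process, as in Kramers \cite{K} and Witten \cite{Wi}. In Section \ref{s:hyp} we make the flux strictly hyperbolic by adding a corrugation, an idea taken from convex integration \cite{Gr}.

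Our fluxes are built for the purpose and do not come from a physical model. We do not know whether stable waves exist for genuinely nonlinear, strictly hyperbolic $2\times2$ systems on $\RR^2$ with $B=I$. We also leave open the borderline case $P(c)=0$ of Theorem \ref{main1}(ii), and the description of the possible coefficients $b_j$.

\section{The necessary condition}\label{s:nec}

In this section, we prove Theorem \ref{main1}(i).

\begin{proposition}\label{sum}
A stable standing wave satisfies $a_1<0<a_{n+1}$. If $a_2>0$, then
\begin{equation}\label{rule}
\sum_{j=1}^{n+1}\frac1{a_j}=\frac1\pi\int_{-\pi/X}^{\pi/X}\ \sum_{\lambda\in\sigma(L_\xi)}\frac{-\re\lambda}{|\lambda|^2}\,d\xi>0,
\end{equation}
where eigenvalues are counted with multiplicity.
\end{proposition}

\begin{proof}
Call the eigenvalues of $M(\lambda)$ multipliers. By (D1), none lies on the unit circle when $\lambda>0$. For large $\lambda>0$, Lemma \ref{basic}(ii) shows that this remains true if $A$ is replaced by $sA$, $0\le s\le1$. At $s=0$ the multipliers are $\exp(\pm X\sqrt{\lambda/\beta})$ with $\beta\in\sigma(B)$. Hence, for all $\lambda>0$, exactly $n$ multipliers lie inside the unit circle and $n$ lie outside.

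Now invert the branches in (H2) for small $\lambda$. If $a_j\ne0$, we obtain an analytic multiplier
\[
z_j(\lambda)=\exp\big(-X\lambda/a_j+O(\lambda^2)\big).
\]
If $a_j=0$, we obtain two multipliers $\exp(\pm X\sqrt{\lambda/b_j}+O(\lambda))$. These multipliers are all distinct for small $\lambda>0$. So at most $n$ of the $a_j$ are nonnegative and at most $n$ are nonpositive, that is, $a_1<0<a_{n+1}$.

Suppose that $a_2>0$. For $\lambda$ near $0$, write
\[
\det(M(\lambda)-z)=\Xi(\lambda,z)\prod_{j=1}^{n+1}(z_j(\lambda)-z),
\]
where $\Xi$ is analytic in $\lambda$ and polynomial in $z$. By Weierstrass preparation, $D(\lambda,X\xi)$ is a nonvanishing multiple of $\prod_j(\lambda-\lambda_j(\xi))$ near the origin. Thus $D(0,\cdot)$ vanishes to order exactly $n+1$, and $\Xi(0,1)\ne0$. By (D2), $\Xi(0,\cdot)$ has no other zero on the unit circle. It has no zero inside the circle either, because $z_2,\dots,z_{n+1}$ already account for all $n$ interior multipliers when $\lambda>0$.

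Therefore $g(z)=\partial_\lambda\Xi(0,z)/\Xi(0,z)$ is analytic on $|z|\le1$. Since $\det M(\lambda)$ is constant,
\[
g(0)=-\sum_jz_j'(0)=X\sum_j\frac1{a_j}.
\]
By Lemma \ref{basic}(i), $D(\cdot,\vt)$ has order at most $1/2$. For $\xi\neq0$, Hadamard's theorem gives
\[
D(\lambda,X\xi)=D(0,X\xi)\prod_{\lambda'\in\sigma(L_\xi)}(1-\lambda/\lambda').
\]
Take the logarithmic derivative at $\lambda=0$ in both factorizations. With $z=e^{iX\xi}$, this yields
\[
-\sum_{\lambda'\in\sigma(L_\xi)}\frac1{\lambda'}=g(z)-\frac X{1-z}\sum_j\frac1{a_j}.
\]
On the unit circle $\re(1-z)^{-1}=\frac12$, and the mean of $g$ is $g(0)$. The mean of the real part of the right-hand side is thus $\frac X2\sum_j1/a_j$. This is the identity in \eqref{rule}, and positivity follows from (D2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}(i)}]
Proposition \ref{sum} gives $a_1<0<a_{n+1}$ and the first half of \eqref{sub2}. The second half follows from the reflection $x\to-x$, $f\to-f$.
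\end{proof}

\begin{remark}\label{simple}\rm
Let $T$ be the monodromy of $Bv'=Av$. Then $\det(M(0)-z)=(1-z)^n\det(T-z)$. If the wave is stable and no $a_j$ vanishes, $z=1$ is a zero of order exactly $n+1$, as in the proof above. So $1$ is a simple eigenvalue of $T$, and $\bar u'(0)$ complements the range of $T-I$. This gives the full-rank hypothesis (H1) of \cite{J}. It also shows that the orbit persists under $C^1$-small changes of $f$, and the new wave is stable by Lemma \ref{persist}. In particular, Theorem \ref{main1} yields stable waves for polynomial fluxes.
\end{remark}

\section{Stable lattice systems}\label{s:lat}

In this section, we solve a discrete version of the problem. A \emph{lattice} consists of the following data, with indices modulo $N\ge3$:
\begin{itemize}
\item unit vectors $U_k\in\RR^n$ that are the successive vertices of a simple closed polygon, with edges $\bar v_k=U_k-U_{k-1}$;
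\item real $n\times n$ matrices $\alpha_k,\beta_k$ such that $\alpha_k\bar v_k=\beta_k\bar v_{k+1}$.
\end{itemize}
Its eigenvalue problem is
\begin{equation}\label{lat}
\lambda v_k=F_{k-1}-F_k,\qquad F_k=\alpha_kv_k-\beta_kv_{k+1},\qquad v_{k+N}=e^{i\vt}v_k .
\end{equation}
Let $\Delta(\lambda,\vt)$ be the characteristic polynomial of this $nN\times nN$ problem. Its matrix is the product of a difference operator and a flux operator. Reversing the two factors shows that $\Delta=\det(\lambda-\mathcal L_\vt)$, where
\[
(\mathcal L_\vt w)_k=\beta_k(w_{k+1}-w_k)-\alpha_k(w_k-w_{k-1}),\qquad w_{k+N}=e^{i\vt}w_k .
\]
The kernel of $\mathcal L_0$ contains the constants and $w_k=U_k$. Hence $\Delta\in\mathcal E$, as in Lemma \ref{basic}(iii).

We call the lattice \emph{stable} if $\Delta$ is stable, and \emph{admissible} if all $\det\alpha_k$ and $\det\beta_k$ are positive. We call it \emph{coupled} if the solutions of \eqref{lat} with $\lambda=\vt=0$ form a space of dimension at most $n$. The last two conditions are open.

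\begin{proposition}\label{latprop}
Let $a^*_1<0<a^*_2<\dots<a^*_{n+1}$ and $\sum_j1/a_j^*>0$. There are a closed ball $\mathcal B\subset\RR^{n+1}$ with center $a^*$ and radius $r>0$, and a smooth family of stable, admissible, coupled lattices indexed by $a\in\mathcal B$. They have a common polygon, and the speed vector of the lattice with index $a$ is within $r/2$ of $a$.
\end{proposition}

\subsection{A decomposition of positive matrices}

On $\RR^{n+1}=\RR^n\times\RR$, set
\[
J=\diag(I_n,-1),\qquad r_k=(U_k,1),\qquad \Pi_k(y,\phi)=y-\phi U_k .
\]
The symmetric matrices that annihilate $r_k$ are those of the form $\Pi_k^TG\Pi_k$ with $G$ symmetric. For positive definite $G_k$, define the plane
\[
E_k=\{Y\in\RR^{n+1}:\ G_k\Pi_kY\in\RR U_k\}=\operatorname{span}\{r_k,\ (G_k^{-1}U_k,0)\}.
\]

\begin{lemma}\label{decomp}
Let $H$ be symmetric positive definite with $\tr(JH)>0$. There are unit vectors $U_1,\dots,U_N$ forming a simple closed polygon, and positive definite matrices $G_k$, such that
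\begin{equation}\label{H}
H=\sum_{k=1}^N\Pi_k^TG_k\Pi_k,\qquad E_k\ne E_l\ \ (k\ne l),\qquad\bigcap_kE_k=\{0\}.
\end{equation}
The same $U_k$ serve for all nearby $H$, with $G_k$ depending affinely on $H$.
\end{lemma}

\begin{proof}
Fix distinct unit vectors $U_1,U_2,U_3$. They are not collinear, so $r_1,r_2,r_3$ extend to a basis of $\RR^{n+1}$. A symmetrized product of two elements of the dual basis annihilates one of $r_1,r_2,r_3$. Hence
\begin{equation}\label{onto}
(G_1,G_2,G_3)\mapsto\sum_{k\le3}\Pi_k^TG_k\Pi_k\quad\text{is onto the symmetric matrices.}
\end{equation}
With indices modulo $3$, we have $U_k\cdot(U_k-U_{k+1})>0$. So there are positive definite $G_k$, $k\le3$, with $G_k^{-1}U_k$ parallel to $U_k-U_{k+1}$. Then $E_k=\operatorname{span}\{r_k,r_{k+1}\}$, and these three planes are distinct with trivial intersection. Multiply the $G_k$ by a small positive constant, so that $H'=H-\sum_{k\le3}\Pi_k^TG_k\Pi_k$ is positive definite and $\tr(JH')>0$.

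Take an orthonormal eigenbasis of $H'^{1/2}JH'^{1/2}$, and let $s$ run over the $2^{n+1}$ vectors with coordinates $\pm1$ in this basis. The vectors $h=2^{-(n+1)/2}H'^{1/2}s$ satisfy
\[
\sum hh^T=H',\qquad h\cdot Jh=2^{-(n+1)}\tr(JH')>0 .
\]
Write $h=(g,\gamma)$, so that $|g|>|\gamma|$. Since $n\ge2$, there is a unit vector $U$ with $g\cdot U=-\gamma$. Then $h=\Pi^Tg$, where $\Pi$ is the map associated with $U$. This expresses $H'$ as a sum $\sum_{k\ge4}\Pi_k^Tg_kg_k^T\Pi_k$.

Move the $U_k$, $k\ge4$, slightly, so that all vertices are distinct. Replace each $g_kg_k^T$ by a nearby positive definite $G_k$ for which $E_k$ contains no $r_l$ with $l\ne k$; this is a generic condition. By \eqref{onto}, the resulting error in the sum can be absorbed by a small change of $G_1,G_2,G_3$. The same holds for any small change of $H$. This gives \eqref{H}.

Finally, relabel the vertices along a shortest closed tour. No three of them are collinear, so uncrossing two intersecting edges would shorten the tour. The polygon is therefore simple.
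\end{proof}

\subsection{A dissipative lattice}

Given the data of Lemma \ref{decomp}, set $S_k=I-U_{k-1}U_k^T$. Then $\det S_k=1-U_{k-1}\cdot U_k>0$ and $S_kU_k=\bar v_k$. Define
\begin{equation}\label{ab}
\alpha_k=G_k^{-1}S_k^{-1},\qquad \beta_k=G_k^{-1}U_kU_{k+1}^TS_{k+1}^{-1}.
\end{equation}
Since $\alpha_k\bar v_k=G_k^{-1}U_k=\beta_k\bar v_{k+1}$, this is a lattice. Here $\det\alpha_k>0$, but $\beta_k$ has rank one.

\begin{lemma}\label{diss}
If $JH$ has distinct real eigenvalues $1/a_j$, then the lattice \eqref{ab} is stable with speeds $a_j$. It is coupled if $\sum_kG_kU_k\ne0$.
\end{lemma}

\begin{proof}
Given a sequence $w$, set
\[
p_k=S_k^{-1}(w_k-w_{k-1}),\qquad\phi_k=-U_{k+1}\cdot p_{k+1},\qquad Y_k=(w_k+\phi_kU_k,\ \phi_k).
\]
Then $\Pi_kY_k=w_k$ and $g_k:=G_k(\mathcal L_\vt w)_k=-p_k-\phi_kU_k$. We have $U_k\cdot g_k=\phi_{k-1}-\phi_k$ and $w_{k-1}-w_k=-p_k-\phi_{k-1}U_{k-1}$. Hence
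\begin{equation}\label{Y}
Y_{k-1}-Y_k=(g_k,\ U_k\cdot g_k)=J\Pi_k^Tg_k .
\end{equation}
Let $\Omega_k=\Pi_kJ\Pi_k^T=I-U_kU_k^T$, an orthogonal projection. By \eqref{Y},
\[
Y_{k-1}^*JY_{k-1}-Y_k^*JY_k=2\re w_k^*g_k+|\Omega_kg_k|^2 .
\]
For real $\vt$, summing over a period gives
\begin{equation}\label{energy}
2\re\sum_kw_k^*G_k(\mathcal L_\vt w)_k=-\sum_k|\Omega_kg_k|^2\le0 .
\end{equation}
So $\mathcal L_\vt$ has no eigenvalue with positive real part, and its imaginary eigenvalues are semisimple.

If $\mathcal L_\vt w=\lambda w$, then \eqref{Y} becomes
\begin{equation}\label{rec}
Y_{k-1}=(I+\lambda J\Pi_k^TG_k\Pi_k)Y_k,\qquad Y_{k+N}=e^{i\vt}Y_k .
\end{equation}
Conversely, let $Y$ solve \eqref{rec}, let $\phi_k$ be the last component of $Y_k$, and put $w_k=\Pi_kY_k$. Since $\Pi_{k-1}J\Pi_k^T=S_k$, we find $p_k=-\phi_kU_k-\lambda G_kw_k$ and $-U_k\cdot p_k=\phi_{k-1}$. Thus $Y$ is the sequence associated with $w$, and $\mathcal L_\vt w=\lambda w$.

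\medskip\noindent\textbf{Case (i). $\lambda=0$.} Here $Y$ is constant. So $0$ is an eigenvalue only for $\vt\in2\pi\ZZ$, and then it has multiplicity exactly $n+1$.

\medskip\noindent\textbf{Case (ii). $\lambda\in i\RR\setminus\{0\}$.} By \eqref{energy}, $Y_k$ lies in the complexification of $E_k$. By \eqref{Y}, $Y_{k-1}-Y_k$ is then a multiple of $r_k$. So $Y_{k-1}$ lies in the complexifications of both $E_{k-1}$ and $E_k$. These real planes are distinct, so every $Y_k$ is a complex multiple of a real vector.

Suppose that $w_k\neq0$. Write $Y_k=\gamma Z$ with $Z\in E_k$ real. Then $G_k\Pi_kZ=\sigma U_k$ with $\sigma\neq0$ real, and $Z,r_k$ are independent. But $Y_{k-1}=\gamma(Z+\lambda\sigma r_k)$ is then not a multiple of a real vector. Hence $w=0$, and there is no such eigenvalue.

\medskip\noindent\textbf{Case (iii). $\lambda$ small.} The product of the matrices in \eqref{rec} over one period is $I+\lambda JH+O(\lambda^2)$. It has analytic eigenvalues $1+\lambda/a_j+O(\lambda^2)$, with eigenvectors tending to real eigenvectors $Z_j$ of $JH$. Setting these eigenvalues equal to $e^{-i\vt}$ gives $n+1$ distinct analytic branches
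\[
\lambda_j=-ia_j\vt-b_j\vt^2+O(\vt^3).
\]
By Case (i) these are all the small eigenvalues, and the $b_j$ are real by symmetry. Divide \eqref{energy} by $\vt^2$ and let $\vt\to0$. This gives
\[
2b_j\,Z_j\cdot HZ_j=a_j^2\sum_k|\Omega_kG_k\Pi_kZ_j|^2,
\]
which is positive because $\bigcap_kE_k=\{0\}$. The lattice is therefore stable.

\medskip
Finally, let $v$ solve \eqref{lat} with $\lambda=\vt=0$, so that $F_k=F$ is constant. With $p_k=S_k^{-1}v_k$ we have $G_kF=p_k-U_k(U_{k+1}\cdot p_{k+1})$. Thus $v$ is determined by $F$ and the number $U_1\cdot p_1$. Taking the inner product with $U_k$ and summing gives $F\cdot\sum_kG_kU_k=0$. If $\sum_kG_kU_k\ne0$, the dimension is at most $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{latprop}}]
Let $\mathcal O\neq I$ be a hyperbolic rotation in the plane of the first and last coordinates, so that $\mathcal O^TJ\mathcal O=J$. For $a$ near $a^*$, set
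\[
H(a)=\mathcal O^T\diag\big(1/a_2,\dots,1/a_{n+1},-1/a_1\big)\,\mathcal O .
\]
This matrix is positive definite, and $JH(a)$ has the eigenvalues $1/a_j$. In particular $\tr JH(a)>0$. The $(1,n+1)$ entry of $H(a)$ is nonzero, and by \eqref{H} it is the first component of $-\sum_kG_kU_k$. Lemmas \ref{decomp} and \ref{diss} thus give stable, coupled lattices with speeds exactly $a$, for $a$ in a small ball $\mathcal B$.

It remains to make them admissible. Put $\omega_k=S_{k+1}^{-T}U_{k+1}$, so that $\omega_k\cdot\bar v_{k+1}=1$. Choose $R_k$ with $R_k\bar v_{k+1}=0$ and $\det(U_k\omega_k^T+R_k)>0$, which is possible because $n\ge2$. Replace $\beta_k$ by
\[
\beta_k^\eps=G_k^{-1}(U_k\omega_k^T+\eps R_k).
\]
Then $\beta_k^\eps\bar v_{k+1}=\alpha_k\bar v_k$, and $\det\beta_k^\eps$ is a positive multiple of $\eps^{n-1}$. Apply Lemma \ref{persist} along arbitrary sequences $(\eps_m,a_m)\to(0,a)$. It follows that, for small $\eps>0$, all these lattices are stable with speeds within $r/2$ of $a$. They remain coupled by openness.
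\end{proof}

\section{From lattices to periodic waves}\label{s:pde}

In this section, we prove Theorem \ref{main1}(ii). Fix the family of lattices in Proposition \ref{latprop} and set $X=4N$. We introduce a large parameter $K$. Every limit $K\to\infty$ below is uniform in $a\in\mathcal B$, because each argument applies unchanged along sequences $a_K\to a$. We therefore suppress $a$.

\subsection{The linear operator}

Let $\Phi$ be smooth, even and $4$-periodic, with $\Phi=0$ on $[0,\frac12]$, $\Phi'>0$ on $(\frac12,\frac32)$, and $\Phi=1$ on $[\frac32,2]$. The \emph{wells} are the intervals $W_k=4k+[-\frac12,\frac12]$, and the \emph{barriers} are $V_k=4k+[\frac32,\frac52]$. Write $W$ and $V$ for their unions. The remaining open intervals are the \emph{ramps}. Set
\[
\rho=e^{-K\Phi},\qquad\delta=e^{-K}.
\]
Then $\rho\to1_W$ and $\delta/\rho\to1_V$, pointwise and boundedly.

Choose smooth paths $Q_k^\pm:[\frac12,\frac32]\to GL_n^+(\RR)$, constant near their ends, such that
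\[
Q_k^-(\tfrac12)=B^{-1}\alpha_k,\qquad Q_k^+(\tfrac12)=B^{-1}\beta_k,\qquad Q_k^\pm(\tfrac32)=I,
\]
and such that, for every $s$,
\begin{equation}\label{opp}
Q_k^-(s)\bar v_k\ \text{ and }\ Q_k^+(s)\bar v_{k+1}\ \text{ do not point in opposite directions.}
\end{equation}
To do so, we first choose the two vector paths in \eqref{opp}. Both start at $B^{-1}\alpha_k\bar v_k=B^{-1}\beta_k\bar v_{k+1}$ and follow a common path in $\RR^n\setminus\{0\}$ to $\bar v_k$. Then the first stays fixed, while the second runs along the segment from $\bar v_k$ to $\bar v_{k+1}$. Consecutive edges are linearly independent, so \eqref{opp} holds.

For $v\ne0$, the map $Q\mapsto Qv$ is a fiber bundle $GL_n^+\to\RR^n\setminus\{0\}$ with connected fibers. Since $\det B$, $\det\alpha_k$ and $\det\beta_k$ are positive, the vector paths lift to matrix paths with the required ends. To obtain smooth dependence on $a$, begin both matrix paths by sliding the parameter from $a$ to $a^*$, and continue with the paths chosen for $a^*$. The two vectors in \eqref{opp} coincide during the slide.

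On the two ramps adjacent to $V_k$, let $Q(4k+2\pm s)=Q_k^\pm(s)$ and $\Gamma=Q'Q^{-1}$. Set $\Gamma=0$ on $W\cup V$. Then $\Gamma$ is smooth and $X$-periodic. The equation $p'=\Gamma p$ transports vectors from $W_k$ to $V_k$ by $B^{-1}\alpha_k$, and from $W_{k+1}$ to $V_k$ by $B^{-1}\beta_k$. It therefore has an $X$-periodic, nowhere vanishing solution $\tau$ with $\tau=\bar v_k$ on $W_k$. On the ramps, $\tau$ follows the paths in \eqref{opp}.

We have $\int_0^X\rho\tau\to\sum_k\bar v_k=0$, and we now make this integral exactly zero. Let $\chi$ be smooth and $X$-periodic, equal to $1$ on $W_0$, and equal to $0$ on the barriers and on the other wells of a period. Put $m=\int_0^X\chi\rho\tau$, which tends to $\bar v_0\neq0$, and
\[
\Theta=I-\chi\,\Big(\int_0^X\rho\tau\Big)\frac{m^T}{|m|^2},\qquad\tau_K=\Theta\tau,\qquad\Gamma_K=(\Theta'+\Theta\Gamma)\Theta^{-1}.
\]
Then $\int_0^X\rho\tau_K=0$ and $\tau_K'=\Gamma_K\tau_K$. Moreover $\Gamma_K=0$ on $W\cup V$, and $(\tau_K,\Gamma_K)\to(\tau,\Gamma)$ uniformly. Define
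\begin{equation}\label{A}
A=B(\Gamma_K-K\Phi' I),\qquad\bar u(x)=\int_0^x\rho\,\tau_K .
\end{equation}
Both are smooth and $X$-periodic, and $B\bar u''=A\bar u'$.

\subsection{The profile and the flux}

\begin{lemma}\label{embed}
For large $K$, $\bar u$ is an embedding of $\RR/X\ZZ$ in $\RR^n$. There is a smooth, compactly supported $f$ with $B\bar u'=f(\bar u)$ and $df(\bar u)=A$.
\end{lemma}

\begin{proof}
Since $\tau_K\ne0$, the curve is immersed. Suppose that it fails to be injective along a sequence $K\to\infty$. Then $\int_{I_K}\rho\tau_K=0$ for some intervals $I_K$ of length in $(0,X)$. Passing to the complementary arc if necessary, we may assume $\int_{I_K}\rho\le\frac12\int_0^X\rho$. After translation by periods and extraction, $I_K$ converges to a closed interval or a point $I_\infty$.

In the limit, $\int_{I_\infty\cap W}\tau=0$ and $|I_\infty\cap W|\le N/2$. The curve $x\mapsto\int_0^x1_W\tau$ runs once per period around a translate of the simple polygon. Hence $|I_\infty\cap W|=0$. So $I_\infty$ is a point, or it lies between two consecutive wells.

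Let $\varpi$ be a weak limit of the probability measures proportional to $1_{I_K}e^{-K\Phi}dx$. Then $\int\tau\,d\varpi=0$. By Laplace's method, $\varpi$ is carried by the set where $\Phi$ attains its minimum on $I_\infty$. This set is a point, a subset of a barrier, or a pair $4k+2\pm s$. In the first two cases $\tau$ is constant and nonzero on it. In the third, no convex combination of the two values of $\tau$ vanishes, by \eqref{opp}. This contradiction proves injectivity.

For $u$ in a tubular neighborhood of the curve, let $\bar u(x(u))$ be the nearest point, and set
\[
f(u)=B\bar u'(x)+A(x)\big(u-\bar u(x)\big),\qquad x=x(u).
\]
On the curve, $f=B\bar u'$ and $df=A+(B\bar u''-A\bar u')\otimes dx=A$. Multiply $f$ by a cutoff equal to $1$ near the curve.
\end{proof}

Thus $\bar u$ is a standing wave of \eqref{cs}, and its linearization is \eqref{L} with $A$ given by \eqref{A}. Let $D_K$ be its Evans function.

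\subsection{The low-frequency spectrum}

\begin{lemma}\label{low}
There is a real $\gamma\ne0$ such that $D_K(\delta\Lambda,\vt)\to\gamma e^{in\vt}\Delta(\Lambda,\vt)$ locally uniformly. For large $K$, $\dim\ker L_0\le n$.
\end{lemma}

\begin{proof}
In \eqref{first}, put $v=\rho p$ and $\lambda=\delta\Lambda$, and replace $F$ by $\delta F$. This periodic change of variables leaves the Evans function unchanged and gives
\[
p'=\Gamma_Kp-(\delta/\rho)B^{-1}F,\qquad F'=-\Lambda\rho\,p .
\]
The coefficients converge in $L^1(0,X)$. So the monodromy converges, locally uniformly in $\Lambda$, to the monodromy $M_\infty(\Lambda)$ of
\[
p'=\Gamma p-1_VB^{-1}F,\qquad F'=-\Lambda1_Wp .
\]
For this system, $p$ equals a constant $v_k$ on $W_k$, and $F$ equals a constant $F_k$ between $W_k$ and $W_{k+1}$. Crossing $W_k$ gives $F_k-F_{k-1}=-\Lambda v_k$. Crossing $V_k$ gives
\[
B^{-1}\beta_kv_{k+1}=B^{-1}\alpha_kv_k-B^{-1}F_k .
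\]
These are the equations \eqref{lat}.

Regard them as a square linear system for $(v_k,F_{k-1})$, $0\le k<N$, with $(v_N,F_{N-1})=e^{i\vt}(v_0,F_{-1})$. We compute its determinant in two ways, as in the duality formula for block tridiagonal matrices \cite{M}. Eliminating the $F_k$ gives $\pm e^{in\vt}\Delta$. Eliminating $(v_{k+1},F_k)$ successively gives $\pm\prod_k\det\beta_k\cdot\det(M_\infty-e^{i\vt})$. This proves the first claim.

Since the lattice is coupled, $\dim\ker(M_\infty(0)-I)\le n$. This inequality is preserved under small perturbations, which proves the second claim.
\end{proof}

\subsection{The remaining spectrum}

\begin{lemma}\label{high}
There is $\eta>0$ such that, for large $K$ and all $\xi$, the operator $L_\xi$ has at most $nN$ eigenvalues in $\{\re\lambda\ge-\eta\}$, counted with multiplicity.
\end{lemma}

\begin{proof}
In the variable $p=v/\rho$, the operator becomes $\tilde Lp=\rho^{-1}(\rho B(p'-\Gamma_Kp))'$. We work in $L^2(\rho\,dx)$ on the union of the cells $I_k=[4k-2,4k+2]$, $1\le k\le N$, with norm $\|\cdot\|$. Let $\mathcal R$ be the union of the ramps in these cells. Integration by parts and \eqref{lyap} give
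\begin{equation}\label{gard}
\re\langle\tilde Lp,p\rangle\le-\kappa\|p'\|^2+C\int_{\mathcal R}\rho|p|^2,
\end{equation}
with $C$ independent of $K$ and $\xi$.

Let $\bar p_k$ be the mean of $p$ over $W_k$. For $x\in I_k$, the Cauchy--Schwarz inequality gives
\[
\rho(x)|p(x)-\bar p_k|^2\le\omega(x)\int_{I_k}\rho|p'|^2,\qquad
\omega(x)=\int_{\{y\in I_k:\ \Phi(y)\le\Phi(x)\}}\frac{\rho(x)}{\rho(y)}\,dy\le4 .
\]
If $x$ lies on a ramp, then $\omega(x)\to0$ and $\rho(x)\to0$. Since $\sum_k|\bar p_k|^2\le\|p\|^2$, dominated convergence gives
\[
\int_{\mathcal R}\rho|p|^2\le o(1)\big(\|p'\|^2+\|p\|^2\big).
\]
Let $\mathcal P$ be the orthogonal projection onto the functions that are constant on each cell. It has rank $nN$, and the same inequality gives $\|p-\mathcal Pp\|^2\le16\|p'\|^2$. For large $K$, \eqref{gard} therefore becomes
\[
\re\langle\tilde Lp,p\rangle\le-\frac\kappa{32}\|p-\mathcal Pp\|^2+o(1)\|p\|^2 .
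\]

We finish with Ky Fan's trace argument \cite{F}. Take any $\ell=nN+1$ eigenvalues, a corresponding invariant subspace of dimension $\ell$, and an orthonormal basis $p_1,\dots,p_\ell$ of it. Then $\sum_i\|p_i-\mathcal Pp_i\|^2\ge\ell-nN=1$. The real parts of these eigenvalues thus add up to
\[
\sum_i\re\langle\tilde Lp_i,p_i\rangle\le-\frac\kappa{32}+o(1).
\]
The lemma follows with $\eta=\kappa/(64\ell)$.
\end{proof}

\subsection{Completion of the construction}

One more lemma lets us add equations to a $2\times2$ system. Every real matrix of size $n\ge3$ has a two-dimensional invariant subspace. After a linear change of $u$, we may therefore assume that $B$ is block upper triangular, with diagonal blocks $B_1$ of size $2$ and $B_2$ of size $n-2$. Both blocks have spectrum in $\{\re\lambda>0\}$.

\begin{lemma}\label{product}
Suppose that the $2\times2$ system with viscosity $B_1$ and flux $f_1$ has a stable, phase-coupled standing wave $\bar u_1$. Take any $n-2$ distinct real numbers different from its Whitham speeds. There is a matrix $A_2$ with these eigenvalues such that $(\bar u_1,0)$ is a stable, phase-coupled wave of \eqref{cs} with $f(u_1,u_2)=(f_1(u_1),A_2u_2)$. Its Whitham speeds are those of $\bar u_1$ together with the eigenvalues of $A_2$.
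\end{lemma}

\begin{proof}
Choose $A_2$ self-adjoint for an inner product in which $B_2$ satisfies \eqref{lyap}. The linearization is block triangular, so the Evans function is the product of those of the two diagonal blocks. The eigenvalues of the second block are those of $-i\zeta A_2-\zeta^2B_2$ with $\zeta\in\xi+(2\pi/X)\ZZ$. Their real parts are at most $-2\kappa\zeta^2$. Near $\zeta=0$ they form $n-2$ analytic branches, whose speeds are the eigenvalues of $A_2$. The Jordan chain of the first block is a Jordan chain of the full operator.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}(ii)}]
Take $c=0$, and denote the prescribed speeds by $a^*$.

\medskip\noindent\textbf{Case (i). $a_1^*<0<a_2^*$.} By \eqref{sub2}, Proposition \ref{latprop} applies. Choose $R$ so that all zeros of $\Delta(\cdot,\vt)$, for $\vt$ real, lie in $|\Lambda|<R$. By Lemma \ref{low} and Rouch\'e's theorem, each $L_\xi$ has $nN$ eigenvalues in $|\lambda|<R\delta$ when $K$ is large. By Lemma \ref{high}, it has no others in $\re\lambda\ge-\eta$.

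Lemma \ref{persist} therefore applies to the functions $D_K(\delta\Lambda,\vt)$. For large $K$, the wave \eqref{A} is stable and phase-coupled for every $a\in\mathcal B$. Its Whitham speeds are $X\delta\Psi(a)$, where $|\Psi(a)-a|\le r$.

Fix such a $K$. The map $\Psi$ is continuous, again by Lemma \ref{persist}. By Brouwer's theorem, $a\mapsto a^*+a-\Psi(a)$ has a fixed point in $\mathcal B$, and there $\Psi(a)=a^*$. If $u(x,t)$ solves \eqref{cs} with flux $f$, then $u(\sigma x,\sigma^2t)$ solves it with flux $\sigma f$. This scaling preserves stability and multiplies the speeds by $\sigma$. Take $\sigma=(X\delta)^{-1}$.

\medskip\noindent\textbf{Case (ii). $a_n^*<0<a_{n+1}^*$.} Apply Case (i) after the reflection $x\to-x$, $f\to-f$. This completes the proof for $n=2$.

\medskip\noindent\textbf{Case (iii). $a_2^*<0<a_n^*$.} Choose a speed $a'$ of smallest modulus, another speed $a''$ of the same sign, and a speed $a'''$ of the opposite sign. Then $1/|a'|+1/|a''|>1/|a'''|$, so this triple satisfies \eqref{sub2} for $n=2$. Realize it with viscosity $B_1$, and add the remaining speeds by Lemma \ref{product}.
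\end{proof}

\section{Strictly hyperbolic fluxes}\label{s:hyp}

In this section, we prove Theorem \ref{main2}. The argument uses the fact that the Evans function is continuous under weak convergence of $A$. For a real $2\times2$ matrix $Q$, set
\[
\disc Q=(Q_{11}-Q_{22})^2+4Q_{12}Q_{21}.
\]
The eigenvalues of $Q$ are real and distinct exactly when $\disc Q>0$. We first exhibit a periodic flux that is strictly hyperbolic.

\begin{lemma}\label{corr}
There is a trigonometric polynomial $h:\RR^2\to\RR^2$ with $\disc dh\ge\frac12$ everywhere.
\end{lemma}

\begin{proof}
For a large integer $m$, let
\begin{align*}
h_1&=\sin u_2+\frac2m\cos u_2\sin mu_1,\\
h_2&=\cos u_2-\frac1m\sin u_2\sin mu_1-\frac1{4m}\cos u_2\sin2mu_1 .
\end{align*}
Put $\zeta=mu_1$. Up to an error $O(1/m)$, the discriminant of $dh$ equals
\[
(2\cos u_2\cos\zeta+\sin u_2)^2-4\cos u_2\big(\sin u_2\cos\zeta+\tfrac12\cos u_2\cos2\zeta\big)=1+\cos^2u_2 .\qedhere
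\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
\textbf{Case (i). $n=2$.} Start from any standing wave $\bar u$ constructed in Theorem \ref{main1}(ii). Its flux $f$ has compact support, and $B\bar u'=f(\bar u)$.

The entries of $dh$ are finite combinations of exponentials $e^{i\ell\cdot u}$ with $\ell\ne0$. Since $\bar u'$ never vanishes, there are at most countably many directions to which it is parallel on a set of positive measure. Replace $h(u)$ by $O^{-1}h(Ou)$ for a suitable rotation $O$, which preserves the bound on the discriminant. We may then assume that $\ell\cdot\bar u'\ne0$ almost everywhere, for every frequency $\ell$ of $h$. Define
\[
f_\eps(u)=f(u)+\sigma\eps\,h(u/\eps),\qquad df_\eps=df+\sigma\,dh(u/\eps).
\]
We have $\disc df_\eps\ge\frac12\sigma^2-C\sigma-C$. Fix $\sigma$ so large that this is positive. Then $f_\eps$ is strictly hyperbolic on $\RR^2$ for every $\eps>0$. Moreover $df_\eps$ is uniformly bounded, and $f_\eps\to f$ uniformly.

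Let $\mathcal Q$ be the return map of $Bu'=f(u)$ on a segment transversal to the orbit, with fixed point $s=0$. By Remark \ref{simple}, $\mathcal Q'(0)\ne1$, so $\mathcal Q(s)-s$ changes sign at $0$. By Gronwall's inequality, using only the Lipschitz constant of $f$, the return maps of $Bu'=f_\eps(u)$ converge uniformly to $\mathcal Q$. They are continuous, so they have fixed points tending to $0$. This gives periodic solutions $\bar u_\eps$ with periods $X_\eps\to X$. They converge to $\bar u$ in $C^1$ on bounded intervals, by the equation.

We claim that $A_\eps=df_\eps(\bar u_\eps)$ converges to $A$ weak-$*$ in $L^\infty$. Let $\ell$ be a frequency of $h$, and let $\chi$ be a test function supported where $\ell\cdot\bar u'\ne0$. Then
\[
\int\chi\,e^{i\ell\cdot\bar u_\eps/\eps}\,dx=\int\frac{\chi}{\ell\cdot\bar u'}\,(\ell\cdot\bar u_\eps')\,e^{i\ell\cdot\bar u_\eps/\eps}\,dx+o(1)=o(1),
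\]
after one integration by parts. Such $\chi$ are dense in $L^1$, which proves the claim.

For bounded $\lambda$, the solution operators of \eqref{first} with coefficient $A_\eps$ are uniformly Lipschitz on bounded intervals. By the Arzel\`a--Ascoli theorem and the claim, we may pass to the limit in their integral equations. The monodromies, and hence the Evans functions, converge locally uniformly. Lemma \ref{basic}(ii) bounds the eigenvalues in $\re\lambda\ge0$ uniformly in $\eps$.

By Lemma \ref{persist}, $\bar u_\eps$ is stable for small $\eps$, and its Whitham speeds converge to those of $\bar u$. It is phase-coupled, since the inequality $\dim\ker(M(0)-I)\le2$ persists. Adding $cu$ to the flux gives the density statement.

\medskip\noindent\textbf{Case (ii). $n\ge3$.} Let $f_1$ be a flux from Case (i) for the viscosity $B_1$. The eigenvalues of $df_1$ lie in a bounded interval. Apply Lemma \ref{product}, choosing the eigenvalues of $A_2$ outside this interval and different from the Whitham speeds. The resulting flux is strictly hyperbolic on $\RR^n$ and has bounded derivative.
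\end{proof}

\end{document}
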